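\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\title{Set Cover, Facility Location, and the Limits of Stable Rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When each facility can serve at most $\Delta$ customers, greedy and
randomized-rounding algorithms for set cover and non-metric facility location
lose a factor of $H_\Delta=\ln\Delta+O(1)$ in the facility cost. The known
lower bounds are of the form $\ln\Delta-O(\ln\ln\Delta)$.

We prove a lower bound of $\ln\Delta-\ln\ln\ln\Delta-O(1)$ for two kinds of
algorithms whose output reacts slowly to changes in the input. For distributed
algorithms that run for a small multiple of $\log_\Delta N$ rounds on networks
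of size $N$, it holds for the approximation ratio. For dynamic algorithms with
sublinear worst-case recourse, it holds for the ratio to the fractional
optimum, even if all updates are known in advance. Neither bound needs a
complexity assumption.

On our instances the bound is exact up to the additive constant, although these
instances have covers of ratio $\ln\Delta-\ln\ln\Delta+O(1)$. The proof is an
overlap-gap argument. It rests on a short deterministic lemma that extracts a
well-separated tree from any long path.
\end{abstract}

\section{Problem definitions}

An instance of {\bf set cover} has a set $V$ of $m$ facilities and a list of
customers. We identify each customer with the set of facilities that can serve
it. A {\em cover} is a subset of $V$ that meets every customer, and $\opt$ is
the minimum size of a cover. A {\em fractional cover} gives each facility a
non-negative weight so that every customer has weight at least 1. Its cost is
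the total weight. An instance has {\em degree} $\Delta$ if each facility lies
in at most $\Delta$ customers and each customer contains at most $\Delta$
facilities.

Set cover is the case of non-metric {\bf facility location}, and of {\bf
$k$-medians} with a relaxed budget, in which facilities cost 1 and all
distances are $0$ or $\infty$. Our lower bounds therefore apply to the
facility-cost ratio in those problems, whatever ratio is allowed on the
assignment cost.

In {\bf dynamic set cover}, $V$ is fixed and each {\em update} inserts or
deletes one customer. A cover is required after every update. A sequence of
covers has {\em recourse} $R$ if any two consecutive covers differ in at most
$R$ facilities. A deterministic static algorithm whose output changes in at most
$R$ facilities when one customer is added or removed yields such a sequence.

The {\em graph} of an instance joins each customer to its facilities. A {\bf
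local algorithm of radius $r$} for graphs with at most $N$ nodes works as
follows. Every node draws an independent uniform label from $[0,1]$. Each
facility then decides whether to open by applying a common function to its
{\em $r$-ball}, the rooted, labeled subgraph induced by the nodes within
distance $r$. The function may depend on $N$ and need not be efficiently
computable. The open facilities must form a cover with probability at least
$1-N^{-2}$. The algorithm has {\em ratio} $\alpha$ if, on each instance of
degree $\Delta$ with at most $N$ nodes, it opens at most $\alpha\cdot\opt$
facilities in expectation. This is the randomized LOCAL model, with the labels
supplying the identifiers.

Throughout,
\[
\theta=\ln\Delta-\ln\ln\ln\Delta .
\]
In the theorems and proofs, $\Delta$ is a sufficiently large constant and
asymptotic notation refers to $m\to\infty$ or $N\to\infty$, so hidden constants
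may depend on $\Delta$. In expressions for ratios, such as $\theta-O(1)$, they
are absolute.

\section{Background}

The ratio $H_\Delta$ goes back to the analyses of the greedy algorithm by
Johnson, Lov\'asz and Chv\'atal in the 1970's \cite{Johnson,Lovasz,Chvatal}.

In 2000 Young \cite{Young} derived it from a random-sampling rounding scheme.
For facility location, his scheme turns a fractional solution with assignment
cost $d$ and facility cost $k$ into a solution of expected cost at most
$d+H_\Delta k$. Local search improves $H_\Delta$ for set cover by small
additive terms: $1/2$ in the unweighted case, by Duh and F\"urer \cite{DF}, and
about $1/(8\Delta)$ in the weighted case, by Gupta, Lee and Li \cite{GLL}.

In 2001 Trevisan \cite{Trevisan}, building on Feige \cite{Feige}, showed that
ratio $\ln\Delta-O(\ln\ln\Delta)$ is hard to achieve in polynomial time.

In 2006 Kuhn, Moscibroda and Wattenhofer \cite{KMW} gave local approximation
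schemes for covering LPs. Followed by random sampling, these give local
algorithms of ratio $\ln\Delta+O(1)$. The standard lower bound for local
algorithms compares an instance that has an exact cover with a locally
identical random instance, all of whose covers are large \cite{Alon}. It too
gives $\ln\Delta-O(\ln\ln\Delta)$, and we know of no better one. Dynamic set
cover with small recourse was studied by Gupta, Krishnaswamy, Kumar and
Panigrahi in 2017 \cite{GKKP}.

In 2014 Gamarnik and Sudan \cite{GS} showed that local algorithms miss the
largest independent sets of sparse random graphs, because pairs of such sets
cannot have intermediate overlap. Rahman and Vir\'ag \cite{RV} and Wein
\cite{Wein} sharpened this {\em overlap-gap} method by using many solutions at
once. The works closest to ours in technique are those of Bresler and Huang
\cite{BH}, who rule out chains of solutions to a slowly resampled random
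$k$-SAT formula, and of Huang and Sellke \cite{HS}, who rule out trees of
solutions in spin glasses. We use both ideas.

\section{Results}

The first result concerns rounding. There is a slowly changing instance with
one fixed fractional cover that can be rounded well at every moment, but not by
a slowly changing cover.

\begin{theorem}\label{recourse}
For every sufficiently large $\Delta$ there is a $\gamma>0$ with the following
property. For infinitely many $m$ there are a number $k=\Theta(m)$ and a
sequence of $O(m)$ updates on $m$ facilities, producing only instances of
degree $\Delta$, such that
\begin{enumerate}
\item[(a)] a single fractional cover of cost $k$ is feasible for all the
instances;
\item[(b)] every instance has $\opt\le(\ln\Delta-\ln\ln\Delta+3)k$;
\item[(c)] every sequence of covers with recourse $\gamma m$ includes a cover
of size more than $(\theta-8)k$.
\end{enumerate}
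\end{theorem}

For local algorithms the same bound holds against the integer optimum.

\begin{theorem}\label{local}
For every sufficiently large $\Delta$ and all sufficiently large $N$, no local
algorithm of radius at most $\frac1{10}\log_\Delta N$ has ratio $\theta-9$.
\end{theorem}

So in both models the additive amount by which $H_\Delta$ could be improved
drops from $O(\ln\ln\Delta)$ to $\ln\ln\ln\Delta+O(1)$. Part (b) shows that
this cannot be proved, on our instances, by arguing that all covers are large.

Both theorems come from one random instance $I_0$, defined in
Section~\ref{stream}, which has a fractional cover of cost $k$. For that
instance $\theta$ is the true threshold.

\begin{theorem}\label{tight}
On $I_0$, for large $m$ and $N=\Theta(m)$, every local algorithm of radius at
most $\frac1{10}\log_\Delta N$ opens more than $(\theta-8.5)k$ facilities in
expectation. Some local algorithm of radius $O(\log^*N)$ opens at most
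$(\theta+6)k$ with probability $1-o(1)$.
\end{theorem}

Under a planted-CSP hypothesis, Theorem~\ref{recourse} also bounds the
approximation ratio of polynomial-time dynamic algorithms
(Corollary~\ref{planted}).

These results fall short of a hardness theorem for arbitrary polynomial-time
algorithms, for which we do not improve Trevisan's bound.

The main new tool is the path lemma of the next section. The trees in \cite{HS}
are produced by running an algorithm on correlated inputs, and that requires
the overlaps of its outputs to concentrate. The path lemma finds a tree inside
an arbitrary sequence of solutions. This is why Theorem~\ref{recourse} applies
to algorithms that remember the past and know the future.

\section{The path lemma}

Suppose a walk with short steps ends far from its start. We want many points of
the walk that are cheap to describe, because a short tree spans them, and that
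are nevertheless mostly far apart. On a straight line, evenly spaced points
will do. In high dimension it is not enough to take each point that is at
distance 1 from those already taken, since the walk may supply a huge number of
them within a ball of radius 2. The remedy is to use last exits instead of
first exits.

\begin{lemma}[{\bf path lemma}]\label{path}
Let $x_0,\ldots,x_T$ be points of a metric space with $D(x_i,x_{i+1})\le1$ for
all $i$. Let $h\ge0$ be an integer with $D(x_0,x_T)\ge5\cdot2^h$. Then there is
a set $P$ of $2^h$ indices such that
\begin{enumerate}
\item[(i)] the points $x_a$, $a\in P$, have a spanning tree of length at most
$5\cdot2^h$;
\item[(ii)] $\sum_{b\in P\setminus\{a\}}e^{1-D(x_a,x_b)}\le1$ for every
$a\in P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Lambda_0=0$ and $\Lambda_h=2\Lambda_{h-1}+h+3$. Then
$\Lambda_h=2^h\sum_{\ell=1}^h(\ell+3)2^{-\ell}\le5\cdot2^h$. We prove the
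following by induction on $h$, for all walks at once. If
$D(x_0,x_T)\ge\Lambda_h$, then there is a set $P\ni0$ of $2^h$ indices with a
spanning tree of length at most $\Lambda_h$. Moreover, for each $a\in P$ the
other members split into groups numbered $\ell=1,\ldots,h$, where group $\ell$
has $2^{\ell-1}$ members, all at distance more than $\ell+2$ from $x_a$.

For $h=0$ take $P=\{0\}$. For $h\ge1$ let $P'$ be the set given for $h-1$, and
write $D(x,P')$ for the distance from $x$ to the nearest of its points. These
points are all within $\Lambda_{h-1}$ of $x_0$, so
\[
D(x_T,P')\ge\Lambda_{h-1}+h+3 .
\]
Let $i$ be the last index with $D(x_i,P')\le h+2$. It exists because $0\in P'$,
and $i<T$. Then $D(x_{i+1},P')\le h+3$, and hence
$D(x_{i+1},x_T)\ge\Lambda_{h-1}$. Apply the induction hypothesis to
$x_{i+1},\ldots,x_T$ to get a set $P''\ni i+1$.

By the choice of $i$, every point of $P''$ is at distance more than $h+2$ from
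every point of $P'$. Thus each of the two sets serves as group $h$ for the
members of the other. An edge of length at most $h+3$ at $x_{i+1}$ joins the
two trees. Taking $P=P'\cup P''$ completes the induction.

Finally, the sum in (ii) is at most
$\sum_{\ell\ge1}2^{\ell-1}e^{-\ell-1}=1/(e(e-2))<1$.
\end{proof}

We also use a standard concentration bound.

\begin{lemma}[{\bf McDiarmid's inequality} \cite{McD}]
Let $X$ be a function of $n$ independent variables that changes by at most $c$
when any one variable changes. For $a>0$, each of $\Pr[X\ge E[X]+a]$ and
$\Pr[X\le E[X]-a]$ is at most $\exp(-2a^2/(nc^2))$.
\end{lemma}

\section{Covering a random stream}\label{stream}

Let $w=\lceil\ln^6\Delta\rceil$ and let $m$ be a large multiple of $2w$. Let
$M$ be the least power of 2 that is at least $\ln\Delta$. Put
\[
k=m/w,\qquad n=\Delta k/2,\qquad T=5Mn .
\]
Draw customers $c_1,\ldots,c_{T+n}$ independently and uniformly from the
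$w$-element subsets of $V$. For $0\le\tau\le T$, the {\em window} $W_\tau$ is
the instance with customers $c_{\tau+1},\ldots,c_{\tau+n}$. Weight $1/w$ on
every facility is a fractional cover of cost $k$ for every window.

Let $q(S)$ be the probability that a random customer misses $S\subseteq V$.
Given that it misses $S$, the customer is a uniform $w$-subset of
$V\setminus S$. It then misses $j$ further specified facilities with
probability at most $(1-j/m)^w$. Therefore
\begin{equation}\label{upper}
q(S\cup S')\le q(S)\,e^{-|S'\setminus S|/k}.
\end{equation}
If $|S|=tk$ with $1\le t\le\ln\Delta$, then $q(S)=(1-t/w)^w+o(1)$, and
$(1-t/w)^w\ge e^{-t}(1-t^2/w)$. So for large $m$,
\begin{equation}\label{lower}
q(S)\ge e^{-t}(1-2t^2/w)\ge e^{-t}/2 .
\end{equation}

\begin{lemma}\label{nopath}
With probability $1-e^{-\Omega(m)}$, there are no sets $S_0,\ldots,S_T$ such
that each $S_\tau$ covers $W_\tau$, each $|S_\tau|\le(\theta-7)k$, and each
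$|S_\tau\sd S_{\tau+1}|\le k$.
\end{lemma}

\begin{proof}
Define a metric on pairs (time, set) by
\[
D\big((\tau,S),(\tau',S')\big)=\frac{|\tau-\tau'|}{n}+\frac{|S\sd S'|}{2k}.
\]
A {\em configuration} is a list of $M$ pairs $(\tau_a,F_a)$, with
$0\le\tau_a\le T$ and $|F_a|\le(\theta-7)k$, that satisfies (i) and (ii) of
Lemma~\ref{path} for $2^h=M$. It is {\em realized} if $F_a$ covers
$W_{\tau_a}$ for every $a$.

Given sets as in the statement, the points $(\tau,S_\tau)$ form a walk with
steps of length at most 1, whose ends are at distance at least $T/n=5M$. By the
path lemma, some configuration is realized. We bound the probability of this by
a union bound.

\medskip\noindent{\bf claim 1:} {\em There are at most
$m^{O(1)}\exp(77\,Mk\ln\ln\Delta)$ configurations.}

\noindent{\bf proof:} The times and a rooted spanning tree can be chosen in
$m^{O(1)}$ ways. Recall that a set of size $A$ has at most $(eA/B)^B$ subsets
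of size at most $B$, for $B\le A$. The set at the root has size at most $Mk$,
so there are at most $(ew/M)^{Mk}\le w^{Mk}$ choices for it.

The other sets are determined by listing the pairs $(a,v)$ such that $F_a$ and
the set at the parent of $a$ differ on facility $v$. There are at most $Mm$
possible pairs, and by (i) at most $2k\cdot5M$ are listed. This gives at most
$(ew/10)^{10Mk}\le w^{10Mk}$ choices. The claim follows from
$\ln w\le7\ln\ln\Delta$.

\medskip\noindent{\bf claim 2:} {\em Each configuration is realized with
probability at most $\exp(-137\,Mk\ln\ln\Delta)$.}

\noindent{\bf proof:} Let $q_a=q(F_a)$ and $q_{ab}=q(F_a\cup F_b)$. Apply
(\ref{upper}) in both orders and take the geometric mean:
\[
q_{ab}\le\sqrt{q_aq_b}\;e^{-|F_a\sd F_b|/(2k)} .
\]
Call $a$ and $b$ {\em concurrent} if $|\tau_a-\tau_b|<n$. If they are
concurrent and at distance $D_{ab}$, then
$q_{ab}\le\frac12(q_a+q_b)e^{1-D_{ab}}$. By (ii), the sum of $q_{ab}$ over
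unordered concurrent pairs is at most $\frac12\sum_aq_a$.

For each position $i$ in the stream, let $P_i$ be the set of $a$ whose window
contains position $i$. Let $p_i$ be the probability that $c_i$ misses $F_a$ for
some $a\in P_i$. By inclusion-exclusion,
\[
p_i\ge\sum_{a\in P_i}q_a-\sum_{\{a,b\}\subseteq P_i}q_{ab}.
\]
Each $a$ is in exactly $n$ of the sets $P_i$. Each pair is in at most $n$ of
them, and in none unless it is concurrent. Summing over $i$ and using
(\ref{lower}),
\[
\sum_ip_i\ \ge\ \frac n2\sum_aq_a\ \ge\
\frac{\Delta k}{4}\cdot M\cdot\frac{e^{7-\theta}}2
\ =\ \frac{e^7}{8}\,Mk\ln\ln\Delta .
\]
The customers are independent, so the configuration is realized with
probability $\prod_i(1-p_i)\le\exp(-\sum_ip_i)$. Since $e^7/8>137$, this proves
the claim.

\medskip
The two claims together prove the lemma.
\end{proof}

A facility lies in $\Delta/2$ customers of a window on average, but a few lie
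in more than $\Delta$. Let $O_\tau$ be the set of these {\em overloaded}
facilities of $W_\tau$. Let $I_\tau$ be the instance that remains when the
customers meeting $O_\tau$ are deleted from $W_\tau$. It has degree $\Delta$.
If $S$ covers $I_\tau$, then $S\cup O_\tau$ covers $W_\tau$.

\begin{lemma}\label{trim}
Replacing one customer of a window changes the set of overloaded facilities in
at most $2w$ places, and changes the trimmed instance by at most
$K=2w(\Delta+1)+2$ insertions and deletions. With probability
$1-e^{-\Omega(m)}$, $|O_\tau|\le k$ for all $\tau$.
\end{lemma}

\begin{proof}
Only facilities of the old or the new customer can change status. One that does
lies in at most $\Delta+1$ customers of either window. This gives the first
statement.

By the Chernoff bound, $E|O_\tau|\le me^{-\Delta/6}\le k/2$. The second
statement follows from McDiarmid's inequality and a union bound over the
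$T+1=O(m)$ windows.
\end{proof}

\begin{corollary}\label{trimmed}
With probability $1-e^{-\Omega(m)}$, there are no sets $S_0,\ldots,S_T$ such
that each $S_\tau$ covers $I_\tau$, each $|S_\tau|\le(\theta-8)k$, and each
$|S_\tau\sd S_{\tau+1}|\le k/2$.
\end{corollary}

\begin{proof}
Consecutive windows differ by the replacement of one customer. Apply
Lemma~\ref{nopath} to the sets $S_\tau\cup O_\tau$, using Lemma~\ref{trim} and
$2w\le k/2$.
\end{proof}

\section{Rounding with small recourse}

We first show that each window by itself has a much smaller cover. The proof
combines a second moment with concentration, following Frieze \cite{Frieze}.

\begin{lemma}\label{exists}
With probability $1-e^{-\Omega(m)}$, every window has
$\opt\le(\ln\Delta-\ln\ln\Delta+3)k$.
\end{lemma}

\begin{proof}
Fix a window. Let $s=\lceil(\ln\Delta-\ln\ln\Delta)k\rceil$ and $t=s/k$. Let
$Z$ count the covers of size $s$, and let $q$ be the value of $q(S)$ for
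$|S|=s$. By (\ref{upper}), $q\le e^{-t}\le(\ln\Delta)/\Delta$, so
$2nq\le k\ln\Delta$.

Let $S$ and $S'$ be independent uniform $s$-subsets of $V$, and let
$J=|S\cap S'|$. Then
\[
\frac{E[Z^2]}{E[Z]^2}
=E\left[\Big(1+\frac{q(S\cup S')-q^2}{(1-q)^2}\Big)^n\right].
\]
By (\ref{upper}) and (\ref{lower}),
$q(S\cup S')-q^2\le qe^{-t}(e^{J/k}-1+2t^2/w)$. Since $(1-q)^2\ge1/2$, the
ratio is at most $E[e^{\psi(J)}]$, where
\[
\psi(j)=(k\ln\Delta)\,e^{-t}\big(e^{j/k}-1+2t^2/w\big).
\]
Let $j_0=k/\ln^2\Delta$. For $j\le j_0$ the last factor is at most
$3/\ln^2\Delta$, so $\psi(j)\le3k/\Delta$.

For $j_0<j\le s$, convexity gives $e^{-t}(e^{j/k}-1)\le j/(tk)$, so
$\psi(j)\le2j+3k/\Delta$. For these $j$ we also have
\[
\Pr[J=j]\le\binom sj\Big(\frac sm\Big)^j
\le\Big(\frac{e\,t^2k}{wj}\Big)^j
\le\Big(\frac{e}{\ln^2\Delta}\Big)^j\le e^{-3j}.
\]
Hence $E[Z^2]/E[Z]^2\le2e^{3k/\Delta}$. By the Cauchy--Schwarz inequality,
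$\Pr[\opt\le s]\ge\frac12e^{-3k/\Delta}$.

Replacing a customer changes $\opt$ by at most 1. By McDiarmid's inequality, a
deviation of $k$ from $E[\opt]$ in a given direction has probability at most
$e^{-4k/\Delta}$. For large $m$ this is less than $\frac12e^{-3k/\Delta}$, so
$E[\opt]\le s+k$. Thus $\opt\le s+2k$ except with probability
$e^{-4k/\Delta}$. A union bound over the windows finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{recourse}]
Insert the customers of $I_0$. Then, for each $\tau$ in turn, pass from
$I_\tau$ to $I_{\tau+1}$ by at most $K$ updates, doing the deletions first.
There are $O(m)$ updates in all. Every instance that occurs is contained in
some $I_\tau$, so it has degree $\Delta$ and (a) holds.

Let $\gamma=1/(2wK)$. With recourse $\gamma m$, the covers of $I_\tau$ and
$I_{\tau+1}$ differ in at most $K\gamma m=k/2$ facilities. So
Lemma~\ref{exists} and Corollary~\ref{trimmed} give (b) and (c) with
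probability $1-e^{-\Omega(m)}$.
\end{proof}

To compare a dynamic algorithm with $\opt$, we hide a small cover in the
stream. Let $p=1/(w-1)$, and let $H$ be a uniformly random set of
$\lfloor pm\rfloor$ facilities. A {\em planted customer with noise $\eta$} is
drawn as follows. With probability $\eta$ it is a uniform $w$-subset of $V$.
Otherwise, with probability $p^2$ it is a uniform $w$-subset of $H$, and with
probability $1-p^2$ it is a uniform $w$-subset having exactly one member in
$H$.

If the members of a noiseless planted customer are listed in random order, the
events that they lie in $H$ have probability $p$ and are pairwise independent.
The following unproved hypothesis is modeled on those made for other pairwise
independent constraints \cite{Feige02,BKS}.

\medskip\noindent{\bf Hypothesis.} {\em For all constants $w\ge3$, $\eta>0$ and
$C$, no randomized polynomial-time test distinguishes, with constant advantage
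for all large $m$ divisible by $2w$, a list of $Cm$ independent planted
customers (with one hidden $H$) from a list of $Cm$ uniform customers.}

\begin{corollary}\label{planted}
Under the hypothesis, for sufficiently large $\Delta$, no polynomial-time
dynamic algorithm with recourse $\gamma m$ maintains a cover of size at most
$(\theta-9)\,\opt$ on instances of degree $\Delta$. This includes randomized
algorithms that succeed with probability at least $1/2$ on each fixed update
sequence.
\end{corollary}

\begin{proof}
Take $\eta=1/(w\Delta)$. Given $T+n$ customers, form the update sequence above
and run the algorithm. Accept if it outputs covers of size at most
$(\theta-8)k$ with recourse $\gamma m$. For uniform customers, the test accepts
with probability $o(1)$.

For planted customers, with probability $1-o(1)$ each window has at most
$2\eta n=k/w$ noisy customers, and $H$ meets all the others. Then
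$\opt\le(1+3/w)k$ at all times. As $(\theta-9)(1+3/w)\le\theta-8$, the test
accepts with probability at least $1/2-o(1)$.
\end{proof}

\section{Local algorithms}

In this section $N=\Theta(m)$, $N\ge m+n$, and
$r\le\frac1{10}\log_\Delta N$. In an instance of degree $\Delta$, an $r$-ball
then has at most $2\Delta^r=O(m^{0.1})$ nodes.

\begin{lemma}\label{localrandom}
For large $m$, every local algorithm of radius $r$ opens more than
$(\theta-8.5)k$ facilities of $I_0$, in expectation over the instance and the
labels.
\end{lemma}

\begin{proof}
Suppose not. Give each facility and each position in the stream one random
label. Let $S_\tau$ be the output on $I_\tau$ with these labels. All the
labeled instances $I_\tau$ have the same distribution.

Replacing one labeled customer of the window changes at most $K$ customers of
the trimmed instance. A facility can change its decision only if it is within
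distance $r$ of one of these, before or after the change. So the output changes
in $O(m^{0.1})$ places. The same is true if one facility is relabeled.

It follows that $|S_\tau\sd S_{\tau+1}|\le k/2$. It also follows, by
McDiarmid's inequality, that
$\Pr[|S_\tau|>(\theta-8)k]\le\exp(-\Omega(m^{0.8}))$. Each $S_\tau$ fails to
be a cover with probability at most $N^{-2}$. Thus with probability $1-o(1)$,
all $T+1$ sets are covers of size at most $(\theta-8)k$. This contradicts
Corollary~\ref{trimmed}.
\end{proof}

To pass from $k$ to $\opt$ we use a covering graph, a standard device in
distributed lower bounds \cite{Angluin}.

\begin{proof}[Proof of Theorem~\ref{local}]
Consider an algorithm of radius $r$ and ratio $\alpha$. Let $m$ be the largest
multiple of $2w$ for which $w(m+n)\le N$.

From $I_0$ build an instance $\widetilde I$ with facilities
$V\times\mathbb Z_w$. For each customer $\{v_0,\ldots,v_{w-1}\}$ of $I_0$ and
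each $a\in\mathbb Z_w$, it has the customer $\{(v_i,a+i):0\le i<w\}$. This
instance has degree $\Delta$ and at most $N$ nodes. The set $V\times\{0\}$
covers it. So the algorithm opens at most $\alpha m$ of its facilities in
expectation.

The projection from the graph of $\widetilde I$ to that of $I_0$ is bijective
on the neighbors of every node. Call $v$ {\em good} if its $r$-ball in $I_0$ is
a tree. Then the $r$-ball of each $(v,a)$ is isomorphic to that of $v$, so all
these facilities open with the same probability. Therefore the algorithm opens
at most $\alpha m/w=\alpha k$ good facilities of $I_0$ in expectation.

If $v$ is not good, its ball contains a cycle through $\ell\le r$ facilities
and $\ell$ customers. The expected number of such cycles in $W_0$ is at most
\[
\sum_{\ell\le r}m^\ell n^\ell(w/m)^{2\ell}
=\sum_{\ell\le r}(w\Delta/2)^\ell=O(m^{0.2}).
\]
Each cycle lies in $O(m^{0.1})$ of the $r$-balls of $I_0$. So the expected
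number of facilities that are not good is $O(m^{0.3})=o(k)$.

Lemma~\ref{localrandom} now gives $\alpha k+o(k)>(\theta-8.5)k$. Hence
$\alpha>\theta-9$ for large $N$.
\end{proof}

\section{Sampling followed by greedy}

Lemma~\ref{localrandom} is the first half of Theorem~\ref{tight}. The algorithm
in Fig.~\ref{alg} gives the second half.

\begin{figure}[ht]
\centering
\framebox{\parbox{4.4in}{
{\bf input:} {\em the instance $I_0$.}\\
{\bf output:} {\em a cover.}\\[1ex]
1. Let $\rho=\frac18\ln w$ and $t=\ln(\Delta/\rho)$.\\
2. Open each facility independently with probability $t/w$.\\
3. While some customer is uncovered:\\
4. \quad Open a facility that lies in the most uncovered customers.
}}
\caption{\sf Sampling followed by greedy.}\label{alg}
\end{figure}

\begin{lemma}
With probability $1-o(1)$, the algorithm in Fig.~\ref{alg} opens at most
$(\theta+6)k$ facilities of $I_0$, however ties are broken.
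\end{lemma}

\begin{proof}
With probability $1-o(1)$, step 2 opens $(t+o(1))k$ facilities, so that
$m'\ge m/2$ stay closed. By (\ref{upper}), each customer of $W_0$ then survives
uncovered with probability at most $e^{-t+o(1)}$. As $ne^{-t}=\rho k/2$, at
most $\rho k$ customers survive, with probability $1-o(1)$. Condition on the
open set and on which customers survive. The survivors are then independent
uniform $w$-subsets of the $m'$ closed facilities.

Let $z=\lceil\log_2\rho\rceil$. For $0\le i\le z$ let
$n_i=\lceil2^{-i}\rho k\rceil$. For $1\le i\le z$ let
$g_i=\lceil\rho/i\rceil$, which is at most $2\rho/i$.

\medskip\noindent{\bf claim:} {\em With probability $1-o(1)$, for each
$1\le i\le z$ and each set of $n_i$ survivors, some facility lies in at least
$g_i$ of them.}

\noindent{\bf proof:} Fix $i$ and the set. The number of its customers that
contain a given closed facility is binomial, with mean $\mu$ between
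$2^{-i}\rho$ and $\rho+o(1)$. Note that $\mu/g_i\ge4^{-i}$. By the Poisson
limit, this number equals $g_i$ with probability at least
\[
e^{-\mu}(\mu/g_i)^{g_i}-o(1)\ \ge\ e^{-\rho}4^{-2\rho}-o(1)\ \ge\
e^{-4\rho}=w^{-1/2}.
\]
The indicator vector of a uniform subset of fixed size is negatively
associated, and so is a sum of independent such vectors \cite{JP}. In
particular, the probability that all coordinates of the sum are below $g_i$ is
at most the product of the individual probabilities. That product is at most
$\exp(-m'w^{-1/2})\le\exp(-k\sqrt w/2)$. There are at most $z2^{\rho k}$
choices of $i$ and the set, and $\rho<\sqrt w/2$. This proves the claim.

\medskip
The uncovered customers of $I_0$ are among the survivors. By the claim, at most
$n_{i-1}/g_i\le2^{1-i}ik+O(1)$ greedy steps start with between $n_i$ and
$n_{i-1}$ customers uncovered. These bounds sum to at most $4k+O(1)$. After
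these steps fewer than $n_z\le k$ customers are uncovered, and each needs at
most one more step.

The total is at most $(t+5+o(1))k$. Finally, $\rho\ge\frac34\ln\ln\Delta$, so
$t\le\theta+\ln\frac43$.
\end{proof}

It remains to run steps 3 and 4 locally. The labels give distinct identifiers
in $\{1,\ldots,N^4\}$ with probability at least $1-N^{-2}$. Linial's algorithm
\cite{Linial} properly colors a bounded-degree graph with $O(1)$ colors in
$O(\log^*N)$ rounds. Use it to color the facilities so that any two that share
a customer get different colors.

Now for $j=\Delta,\ldots,1$, and for each color in turn, open all facilities of
that color that lie in exactly $j$ uncovered customers. During phase $j$ no
facility lies in more than $j$ uncovered customers, and facilities opened
together share no customer. So this is an execution of steps 3 and 4, and it
takes $O(1)$ further rounds. This completes the proof of Theorem~\ref{tight}.

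\section{Further directions}

Is ratio $\theta-O(1)$ hard for all polynomial-time algorithms, under a
standard assumption? Can the hypothesis in Corollary~\ref{planted} be replaced
by $\mathrm{NP}\not\subseteq\mathrm{BPP}$?

Is the integrality gap at most $\ln\Delta-\Omega(\ln\ln\Delta)$ on every
instance of degree $\Delta$? Lemma~\ref{exists} shows that the uniform
fractional cover of a random instance can be rounded that well. If the answer
is yes, then the LP estimates $\opt$ to within a better ratio than any local
algorithm achieves in constructing a cover.

\end{document}
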